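\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\La}{\Lambda}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title[Radial inflow in axially symmetric MHD]{On a radial inflow criterion for the axially symmetric magnetohydrodynamic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(u,B)$ be an axially symmetric strong solution of the viscous, resistive magnetohydrodynamic equations in $\R^3\times[0,T)$, with all six components present. We prove that no singularity forms at time $T$ if the negative part of the radial velocity $u_r$ lies in a Prodi-Serrin class near the axis. Nothing is assumed on the magnetic field or on the other two velocity components. The scaling invariant bounds $u_r\ge-\frac14\sqrt{\kappa/(T-t)}$ and $ru_r\ge -M$ with $M<\kappa/2$ are also sufficient, where $\kappa$ is the smaller of the viscosity and the resistivity. Thus the radial velocity criterion of Neustupa and Pokorn\'y for the Navier-Stokes equations remains true in the presence of an arbitrary axially symmetric magnetic field.
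\end{abstract}
\maketitle

\section{Statement of result}

This paper gives a one sided, one component regularity criterion for axially symmetric solutions of the incompressible magnetohydrodynamic (MHD) equations in $\R^3$:
\begin{equation}\label{mhd}
\begin{cases}
\p_t u+u\cdot\nabla u+\nabla P=\nu\Delta u+B\cdot\nabla B,\\
\p_t B+u\cdot\nabla B=\eta\Delta B+B\cdot\nabla u,\\
\operatorname{div}u=\operatorname{div}B=0,\qquad (u,B)(\cdot,0)=(u_0,B_0).
\end{cases}
\end{equation}
The unknowns are the velocity $u$, the magnetic field $B$ and the total pressure $P$. The viscosity $\nu$ and the resistivity $\eta$ are arbitrary positive constants. We write $x=(x',z)$ and $r=|x'|$. Axial symmetry means that
\[
u=u_re_r+u_\theta e_\theta+u_ze_z,\qquad B=B_re_r+B_\theta e_\theta+B_ze_z
\]
in the cylindrical frame, with coefficients depending only on $r,z,t$. The poloidal parts of the two fields are denoted by
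\[
b=u_re_r+u_ze_z,\qquad h=B_re_r+B_ze_z .
\]
Data in $H^1$ generate a unique strong solution, which is smooth for $t>0$ and exists as long as its $H^1$ norm stays bounded; see \cite{ST} for the classical theory.

He and Xin \cite{HX} and Zhou \cite{Zy} showed that the Prodi-Serrin condition on the velocity,
\begin{equation}\label{ps}
u\in L^q_tL^p_x,\qquad \frac2q+\frac3p\le1,\quad 3<p\le\infty,
\end{equation}
prevents blow up, with no hypothesis on $B$. Since then there has been much work on reducing the number of quantities in such a condition. Cao and Wu \cite{CW} used one directional derivative of the whole velocity. Criteria that use a single velocity component, such as those of Chen, Qian and Zhang \cite{CQZ}, come with an assumption on the magnetic field.

For axially symmetric Navier-Stokes flows, i.e.\ when $B=0$, the radial inflow alone is known to decide regularity. Neustupa and Pokorn\'y \cite{NP1,NP2} proved that it is enough to impose \eqref{ps} on $u_r$, or just on its negative part. Pan \cite{Px} and Z. Zhang \cite{Zz} treated the bound $ru_r\ge-M$, up to $M<2\nu$. Recently Q. S. Zhang \cite{Zq} treated $u_r\ge-C/\sqrt{T-t}$ for every $C$, which strengthens the exclusion of type I singularities in \cite{CSTY,KNSS}. Two facts stand behind these results. The circulation $ru_\theta$ solves a scalar equation without a source, and the flow is regular once the swirl is under control. Increasingly precise forms of the second fact are given in \cite{CFZ,LZ,Wei,Pal,LLZ}.

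Both facts survive in MHD if the magnetic field is purely toroidal, i.e.\ $h=0$. This is the setting of Lei's global regularity theorem \cite{Lei} and of the swirl criteria of Li and Pan \cite{LP}. When $h\ne0$ neither is available. To see why, put
\[
\Gamma=ru_\theta,\qquad F=\frac{u_\theta}{r},\qquad \Pi=\frac{B_\theta}{r},\qquad
\Omega=\frac{(\curl u)_\theta}{r},\qquad I=\frac{(\curl B)_\theta}{r},
\]
and $\Delta_\pm=\Delta\pm\frac2r\p_r$. Then \eqref{mhd} gives
\begin{align}
(\p_t+b\cdot\nabla-\nu\Delta_-)\Gamma&=h\cdot\nabla(r^2\Pi),\label{eqgam}\\
(\p_t+b\cdot\nabla-\eta\Delta_+)\Pi&=h\cdot\nabla F,\label{eqpi}\\
(\p_t+b\cdot\nabla-\nu\Delta_+)\Omega&=h\cdot\nabla I+\p_z(F^2-\Pi^2),\label{eqom}\\
(\p_t+b\cdot\nabla-\eta\Delta_+)I&=h\cdot\nabla\Omega+\mathcal R,\label{eqi}
\end{align}
where $\mathcal R$, written out in \eqref{defR} below, is bilinear in $\nabla b$ and $\nabla h$. The poloidal field destroys the maximum principles for $\Gamma$ and $\Pi$. Because of $\mathcal R$, global regularity is open even when $u_\theta=B_\theta=0$. For the full axially symmetric system there are criteria in terms of the azimuthal vorticity, see e.g.\ Jiu and Liu \cite{JL}, but that quantity determines both $u_r$ and $u_z$. As far as we know, it has been an open question whether the radial velocity alone controls regularity, even if $u_r$ is assumed to be bounded.

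Our main result answers this question. Throughout, $\kappa=\min\{\nu,\eta\}$.

\begin{theorem}\label{thmain}
Let $(u,B)$ be a strong solution of \eqref{mhd} in $\R^3\times[0,T)$, $T<\infty$, with axially symmetric data in $H^1(\R^3)$. Suppose that, for some $r_1>0$ and $t_1\in[0,T)$,
\begin{equation}\label{hyp}
u_r\ge-g-w\qquad\text{when}\quad 0<r<r_1,\quad t_1<t<T .
\end{equation}
Here $0\le g\in L^q(t_1,T;L^p(\R^3))$ with $\frac2q+\frac3p\le1$, $3<p\le\infty$, and $w$ is either of the functions
\[
\text{\rm (i)}\quad w=\frac14\sqrt{\frac{\kappa}{T-t}},\qquad\qquad
\text{\rm (ii)}\quad w=\frac Mr,\quad 0<M<\frac\kappa2 .
\]
Then $(u,B)$ extends as a smooth strong solution beyond the time $T$.
\end{theorem}

The proof has three parts. The first concerns the magnetic flux function
\[
\chi(r,z,t)=\int_0^rB_z(s,z,t)\,s\,ds,\qquad B_r=-\frac{\p_z\chi}r,\quad B_z=\frac{\p_r\chi}{r}.
\]
As is familiar from Cowling's antidynamo theorem \cite{Cow}, it solves an equation without a source:
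\begin{equation}\label{eqchi}
(\p_t+b\cdot\nabla-\eta\Delta_-)\chi=0,\qquad \chi|_{r=0}=0 .
\end{equation}
We compare $\chi$ with a supersolution that depends only on $(r,t)$ and increases in $r$, so that only a lower bound on $u_r$ is needed. A comparison of this kind was applied to $\Gamma$ in \cite{Zq}. Here it is carried out in integral form, to make room for $g$, and it yields $|\chi|\le Cr^{3/2+\delta}$ near the axis.

This bound gives no pointwise control of $h$. However, it makes the vector potential $\chi e_\theta/r$ small. In the second part we integrate by parts onto the potential, and the coupling in \eqref{eqgam}--\eqref{eqpi} becomes a small perturbation of the diffusion. In the third part we control $\mathcal R$. The term $\mathcal RI$ in the energy identity is linear in $b$ and quadratic in $h$. It turns out that the subcritical bound on $\chi$, used twice, makes up for the supercritical energy bound on $b$, used once.

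There is no restriction on the size of $g$. In contrast with \cite{Zq}, we do restrict the constant in (i), and we do not exclude type I singularities of arbitrary size for MHD. The reason is that $\chi$ scales like a length, whereas $\Gamma$ is scaling invariant. So a small H\"older exponent for $\chi$ is of no use, and one needs an exponent above $1$. The number $\frac14$ is not optimal. But an example at the end of the paper shows that, if it is replaced by $1$, the induction equation by itself allows the magnetic field to blow up at the critical rate.

\section{Proof of Theorem \ref{thmain}}

We write $V=(u,B)$ and $\tau=T-t$. Integrals and norms $\|\cdot\|_s$ are taken over $\R^3$ unless stated otherwise. After moving the origin of time into $(t_1,T)$, we may assume that $V\in C^1([0,T);H^k)$ for every $k$ and that \eqref{hyp} holds for $0\le t<T$. After lowering $q$, we may assume $\frac2q+\frac3p=1$. Constants $C$ may depend on $\nu,\eta,T$, the data and the quantities in the hypothesis, but not on $t$. The energy identity gives
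\begin{equation}\label{energy}
\sup_{t<T}\|V\|_2^2+\int_0^T\|V\|_{H^1}^2\,dt\le C .
\end{equation}

We will use the potentials
\begin{equation}\label{pot}
\phi=\int_0^1u_z(sx',z,t)\,s\,ds,\qquad \Xi=\frac{\chi}{r^2}=\int_0^1B_z(sx',z,t)\,s\,ds .
\end{equation}
They satisfy
\begin{equation}\label{pot2}
u_r=-r\p_z\phi,\qquad u_z=2\phi+r\p_r\phi,\qquad \Omega=-\Delta_+\phi,
\end{equation}
and the same relations hold for $B_r,B_z,I$ with $\Xi$ in place of $\phi$. The averaging operator in \eqref{pot} is bounded on each $H^k$, by Minkowski's inequality. For any smooth axially symmetric field $X$, it maps $(\curl X)_z$ to $X_\theta/r$. Hence $\phi,\Xi,F,\Pi,\Omega,I$ are smooth across the axis and belong to every $H^k$ when $t<T$.

We need four lemmas. The first provides the one dimensional supersolution.

\begin{lemma}\label{lebar}
In each of the cases {\rm (i)} and {\rm (ii)} there are $\alpha\in(\frac32,2)$ and a function $\La=\La(r,t)$ with $0<\La\le r^\alpha$ for $r>0$, such that $\lambda=r\p_r\La/\La$ takes values in $[\alpha,2]$ and
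\begin{equation}\label{bar}
\frac{\p_t\La-w\,\p_r\La-\eta\Delta_-\La}{\La}\ge\frac{\eta|\p_r\lambda|}{2r}.
\end{equation}
\end{lemma}

\begin{proof}
In case (ii) take $\La=r^\alpha$ with $\alpha=2-M/\eta$. Then both sides of \eqref{bar} vanish.

In case (i) take
\[
\La=r^2\big(r+2\sqrt{\eta\tau}\big)^{-4/9},\qquad\alpha=\frac{14}9 .
\]
In terms of $\xi=r/\sqrt{\eta\tau}$ we have
\[
\lambda=2-\frac{4\xi}{9(\xi+2)},\qquad
\frac{\eta|\p_r\lambda|}{2r}=\frac{4}{9\tau\xi(\xi+2)^2}.
\]
Since $w\le\frac14\sqrt{\eta/\tau}$ and $\p_r\La>0$, the left side of \eqref{bar} is at least
\begin{align*}
&\frac1\tau\left[\frac{4}{9(\xi+2)}-\frac14\Big(\frac2\xi-\frac4{9(\xi+2)}\Big)
+\frac{4}{3\xi(\xi+2)}-\frac{52}{81(\xi+2)^2}\right]\\
&\qquad=\frac{1}{\tau\xi(\xi+2)^2}\left[\frac49+\frac{(\xi-2)^2}{18}+\frac{2\xi}{81}\right].
\end{align*}
This proves \eqref{bar}.
\end{proof}

The function $g$ is handled by a standard inequality of Hardy-Sobolev type.

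\begin{lemma}\label{lehs}
For $f\in H^1(\R^3)$ and $\e>0$,
\[
\int\frac gr\,f^2\,dx\le\e\|\nabla f\|_2^2+C_\e\|g\|_p^q\|f\|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $s=p/(p-1)\in[1,\frac32)$. As $s<2$, Hardy's inequality in the planes $z=\text{const}$ gives $\|f^2/r\|_s\le C\|\nabla(f^2)\|_s$. By the H\"older and Sobolev inequalities,
\[
\int\frac gr f^2dx\le C\|g\|_p\|\nabla f\|_2\|f\|_{2p/(p-2)}
\le C\|g\|_p\|f\|_2^{1-3/p}\|\nabla f\|_2^{1+3/p}.
\]
Now apply Young's inequality, recalling that $q=2/(1-3/p)$.
\end{proof}

The next two lemmas do not use \eqref{hyp}. The first records the well known two dimensional behavior away from the axis.

\begin{lemma}\label{leoff}
Let $\rho>0$, $E=\{r>\rho\}$ and $2\le s<\infty$. Then
\[
\sup_{t<T}\big(\|V\|_{H^1(E)}+\|V\|_{L^s(E)}\big)
+\int_0^T\big(\|V\|_{L^\infty(E)}^2+\|\nabla V\|_{L^3(E)}^3\big)dt<\infty .
\]
\end{lemma}

\begin{proof}
If an axially symmetric scalar $f\in H^1$ vanishes for $r\le\rho/2$, then
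\[
f^2\le2\int_\R|f\p_zf|\,dz,\qquad f^2\le\frac4\rho\int_0^\infty|f\p_rf|\,r\,dr .
\]
Multiplying these and integrating, we get Ladyzhenskaya's inequality
\begin{equation}\label{lady}
\|f\|_4^2\le C_\rho\|f\|_2\|\nabla f\|_2 .
\end{equation}

Let $\zeta=\zeta(r)\in[0,1]$ be smooth, with $\zeta=0$ for $r\le\rho/2$ and $\zeta=1$ for $r\ge\rho$. The pair $W=(\omega,j)=(\curl u,\curl B)$ satisfies
\begin{align*}
\p_t\omega+u\cdot\nabla\omega-B\cdot\nabla j-\nu\Delta\omega&=O(|\nabla V|^2),\\
\p_tj+u\cdot\nabla j-B\cdot\nabla\omega-\eta\Delta j&=O(|\nabla V|^2).
\end{align*}
We test with $\zeta^2W$ and put $y=\|\zeta W\|_2^2$, $d=\|\nabla(\zeta W)\|_2$. The terms containing $B\cdot\nabla$ combine into $\zeta^2B\cdot\nabla(\omega\cdot j)$, so
\begin{align*}
y'+2\kappa d^2&\le C\|\nabla V\|_2^2+C\int\big(\zeta^2|\nabla V|^3+\zeta|\zeta'||V||\nabla V|^2\big)dx\\
&\le C\|\nabla V\|_2\big(\|\nabla V\|_2+\|\zeta\nabla V\|_4^2+\|\zeta'V\|_4^2\big).
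\end{align*}
The div-curl identity for $\zeta u$ and $\zeta B$, together with \eqref{energy}, gives
\[
\|\zeta V\|_{H^1}+\|\zeta\nabla V\|_2\le C(y^{1/2}+1),\qquad
\|\zeta V\|_{H^2}+\|\nabla(\zeta\nabla V)\|_2\le C(d+\|V\|_{H^1}).
\]
Apply \eqref{lady} to $\zeta|\nabla V|$ and $\zeta'|V|$, and then use Young's inequality. The result is
\[
y'+\kappa d^2\le C\|V\|_{H^1}^2(y+1).
\]
By \eqref{energy} and Gronwall's inequality, $\zeta V\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$. This gives all the stated bounds except the one in $L^s$. For that one, note that $r^{1/2}\zeta|V|$ is bounded in $H^1(dr\,dz)$, hence in $L^s(dr\,dz)$, and that $r\le C r^{s/2}$ on $E$.
\end{proof}

The following lemma is the key to the poloidal part of the system.

\begin{lemma}\label{lepol}
Suppose $|\chi|\le Cr^{3/2}$ for $r\le2$ and $0\le t<T$. Then, for all $t<T$,
\begin{equation}\label{polest}
\|\nabla b(t)\|_2^2+\|\Omega(t)\|_2^2+\|I(t)\|_2^2\le C+C\int_0^t\!\!\int(F^4+\Pi^4)\,dx\,dt' .
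\end{equation}
\end{lemma}

\begin{proof}
(a). {\it Structure of $\mathcal R$.} The poloidal field solves $\p_th+b\cdot\nabla h=h\cdot\nabla b+\eta\Delta h$. Taking the curl and dividing by $r$, we obtain \eqref{eqi} with
\begin{equation}\label{defR}
\mathcal R=\frac1r\big[Q(B,u)-Q(u,B)+B_r\Omega-u_rI\big],
\end{equation}
where
\[
Q(u,B)=\p_zu_r\,\p_rB_r+\p_zu_z\,\p_zB_r-\p_ru_r\,\p_rB_z-\p_ru_z\,\p_zB_z .
\]
In particular
\begin{equation}\label{Rfar}
|\mathcal RI|\le Cr^{-2}|\nabla V|^3 .
\end{equation}

Near the axis a finer bound is needed. Regard functions of $(r,z)$ as functions of $y=(y',z)\in\R^4\times\R$ with $r=|y'|$, and let $D$ be the gradient in $\R^5$. Then $\Delta_+$ is the Laplacian of $\R^5$, and $|D^2f|$ dominates $|\p_rf|/r$ as well as the second derivatives in $(r,z)$. By \eqref{pot2},
\begin{gather*}
|\p_zu_r|+|\p_ru_z|\le Cr|D^2\phi|,\\
|\p_ru_r|+|\p_zu_z|+|u_r|/r\le C\big(|D\phi|+r|D^2\phi|\big),
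\end{gather*}
and similarly for $B$ and $\Xi$. Every product in $Q$ has one factor of the first kind and one of the second. Therefore
\begin{equation}\label{Rnear}
|\mathcal RI|\le C\big(r|D^2\phi||D^2\Xi|+|D\phi||D^2\Xi|+|D\Xi||D^2\phi|\big)|D^2\Xi| .
\end{equation}

(b). {\it Weighted estimates.} For functions of $(r,z)$, the measure $dx$ on $\R^3$ is a constant multiple of $r^{-2}dy$ on $\R^5$. By \eqref{pot}, \eqref{pot2} and \eqref{energy},
\begin{equation}\label{en5}
\|D\phi\|_{L^2(\R^5)}+\|D\Xi\|_{L^2(\R^5)}\le C\|V\|_2\le C .
\end{equation}
Also $\Omega,I\in H^1(\R^5)$ for each $t<T$. So $D^2\phi$ and $D^3\phi$ are double Riesz transforms of $\Omega$ and $D\Omega$, and likewise for $\Xi$ and $I$. The function $|y'|^{-2}$ is an $A_2$ weight on $\R^5$, a fact used for the same purpose in \cite{HLL}. Hence the Riesz transforms and the Hardy-Littlewood maximal operator $\mathcal M$ of $\R^5$ are bounded on $L^2(r^{-2}dy)$, see \cite[Ch.~V]{St}. With
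\[
m=\mathcal M\big(|D^3\phi|+|D^3\Xi|\big),
\]
we conclude that
\begin{equation}\label{cz}
\begin{aligned}
\int\big(|D^2\phi|^2+|D^2\Xi|^2\big)dx&\le C\big(\|\Omega\|_2^2+\|I\|_2^2\big),\\
\int m^2dx&\le C\big(\|\nabla\Omega\|_2^2+\|\nabla I\|_2^2\big).
\end{aligned}
\end{equation}

(c). {\it Pointwise interpolation.} We use an inequality of the type studied in \cite{MS}. Let $\mathcal B$ be the ball in $\R^5$ with center $y$ and radius $\rho$, and set
\[
\operatorname{osc}(f,\mathcal B)=\inf_{c\in\R}\frac1{|\mathcal B|}\int_{\mathcal B}|f-c| .
\]
Then, for smooth $f$ and $k=1,2$,
\begin{equation}\label{interp}
|D^kf(y)|\le C\rho^{-k}\operatorname{osc}(f,\mathcal B)+C\rho^{3-k}\mathcal M(|D^3f|)(y).
\end{equation}
Indeed, let $\mathcal T$ be the second order Taylor polynomial of $f$ at $y$. By the integral form of the remainder, the mean of $|f-\mathcal T|$ over $\mathcal B$ is at most $C\rho^3\mathcal M(|D^3f|)(y)$. By equivalence of norms on quadratic polynomials, $\rho^k|D^k\mathcal T(y)|\le C\operatorname{osc}(\mathcal T,\mathcal B)$. These two facts give \eqref{interp}.

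Now let $0<r=|y'|\le1$ and $0<\rho\le1$. We claim that
\begin{equation}\label{osc}
\operatorname{osc}(\phi,\mathcal B)\le C(r+\rho)^{-3/2},\qquad
\operatorname{osc}(\Xi,\mathcal B)\le C(r+\rho)^{-1/2}.
\end{equation}
The second bound follows by averaging the hypothesis $|\Xi|\le Cr^{-1/2}$. For the first, observe that rotations of $\R^4$ produce at least $c((r+\rho)/\rho)^3$ disjoint copies of $\mathcal B$, and $|D\phi|^2$ has the same integral over each. By \eqref{en5}, the mean of $|D\phi|^2$ over $\mathcal B$ is at most $C\rho^{-2}(r+\rho)^{-3}$. Poincar\'e's inequality then proves the claim.

Put $\mu=\max\{1,m(y)\}$. Let $(f,s)$ be either $(\phi,\frac32)$ or $(\Xi,\frac12)$, and choose $\rho\in(0,1]$ such that $\rho^3(r+\rho)^s\mu=1$. Then \eqref{interp} and \eqref{osc} give $|D^kf(y)|\le C\rho^{3-k}\mu$, while
\[
\rho\le\min\big\{\mu^{-1/(3+s)},\ r^{-s/3}\mu^{-1/3}\big\}.
\]
Hence, for $r\le1$,
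\begin{equation}\label{ptw}
\begin{aligned}
|D\phi|&\le C\mu^{5/9},&\qquad |D^2\phi|&\le C\min\{\mu^{7/9},\,r^{-1/2}\mu^{2/3}\},\\
|D\Xi|&\le C\mu^{3/7},&\qquad |D^2\Xi|&\le C\min\{\mu^{5/7},\,r^{-1/6}\mu^{2/3}\}.
\end{aligned}
\end{equation}
The three terms in \eqref{Rnear} are thus bounded by $Cr^{1/6}\mu^2$, $C\mu^{125/63}$ and $C\mu^{121/63}$ respectively. So
\begin{equation}\label{Rpt}
|\mathcal RI|\le C\big(r^{1/6}+\mu^{-1/63}\big)\mu^2,\qquad r\le1 .
\end{equation}

(d). {\it Energy estimate.} Take $r_0\in(0,1)$ and $L>1$. On the set $\{r\le r_0,\ m\ge L\}$ we use \eqref{Rpt}. On $\{r\le r_0,\ m<L\}$ all four quantities in \eqref{ptw} are bounded, so \eqref{Rnear} gives $|\mathcal RI|\le C_L(|D^2\phi|^2+|D^2\Xi|^2)$. On $\{r>r_0\}$ we use \eqref{Rfar}. In view of \eqref{cz}, we can fix $r_0$ small and $L$ large, independently of $t$, so that
\begin{multline}\label{Rint}
\int|\mathcal RI|\,dx\le\frac\kappa2\big(\|\nabla\Omega\|_2^2+\|\nabla I\|_2^2\big)\\
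+C\big(\|\Omega\|_2^2+\|I\|_2^2\big)+C\int_{r>r_0}|\nabla V|^3dx .
\end{multline}
Multiply \eqref{eqom} by $\Omega$ and \eqref{eqi} by $I$, integrate and add. The terms with $b\cdot\nabla$ vanish, those with $h\cdot\nabla$ cancel, and $\frac2r\p_r$ produces integrals over the axis of favorable sign. Thus
\begin{multline*}
\frac12\frac d{dt}\big(\|\Omega\|_2^2+\|I\|_2^2\big)+\kappa\big(\|\nabla\Omega\|_2^2+\|\nabla I\|_2^2\big)\\
\le\int|\mathcal RI|\,dx+\|F^2-\Pi^2\|_2\|\p_z\Omega\|_2 .
\end{multline*}
The last term in \eqref{Rint} is integrable on $(0,T)$ by Lemma \ref{leoff}. So Gronwall's inequality gives \eqref{polest} for $\Omega$ and $I$. Finally $\|\nabla b\|_2^2=\|r\Omega\|_2^2\le\|\Omega\|_2^2+C$, where Lemma \ref{leoff} is used for $r>1$.
\end{proof}

We turn to the theorem itself.

\begin{proof}[Proof of Theorem \ref{thmain}]
By Lemma \ref{leoff}, the restriction of $|u|$ to $\{r\ge r_1\}$ belongs to $L^q_tL^p_x$. Adding it to $g$, we may assume that \eqref{hyp} holds for all $r>0$.

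\medskip
{\it Step 1.} An integral bound for the flux function.

Let $\La(r,t)$ be a positive weight, $\lambda=r\p_r\La/\La$ and $f=\chi/\La$. By \eqref{eqchi},
\[
\p_tf+b\cdot\nabla f-\eta\Delta f-\frac{2\eta(\lambda-1)}r\p_rf
+\frac{\p_t\La+u_r\p_r\La-\eta\Delta_-\La}{\La}f=0 .
\]
We use this with the weights of Lemma \ref{lebar} and, in Step 2, with $\La=R^2+r^2$. Multiply by $nf^{n-1}$, where $n\ge4$ is even, and integrate. Integration by parts in the fourth term leaves the integral of $4\pi\eta(\lambda-1)f^n$ over the axis. It is nonnegative for each of these weights, since either $\lambda>1$ or $f=0$ there. Hence
\begin{multline}\label{fn}
\frac d{dt}\int f^ndx+3\eta\int|\nabla f^{n/2}|^2dx\\
+\int\Big(n\,\frac{\p_t\La+u_r\p_r\La-\eta\Delta_-\La}{\La}+\frac{2\eta\,\p_r\lambda}r\Big)f^ndx\le0 .
\end{multline}
The integrals converge for $t<T$. Near the axis this follows from $\chi=r^2\Xi$. For large $r$ it follows from $|\chi|\le r\|B(\cdot,z,t)\|_{L^2(\R^2)}$ and the analogous bounds for derivatives, because $\La\ge cr^\alpha$ there and $n(\alpha-1)>2$.

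Now let $\La$ be as in Lemma \ref{lebar}. Since $0<\p_r\La\le2\La/r$, the hypothesis gives $u_r\p_r\La\ge-w\p_r\La-2g\La/r$. By \eqref{bar} and $n\ge4$, inequality \eqref{fn} reduces to
\[
\frac d{dt}\int f^ndx+3\eta\int|\nabla f^{n/2}|^2dx\le2n\int\frac gr f^ndx .
\]
Lemma \ref{lehs} and Gronwall's inequality now yield
\begin{equation}\label{chin}
\sup_{t<T}\|r^{-\alpha}\chi\|_n\le\sup_{t<T}\|\chi/\La\|_n\le C_n,\qquad n=4,6,8,\dots
\end{equation}

\medskip
{\it Step 2.} We prove that, for some $\delta>0$,
\begin{equation}\label{chipt}
|\chi|\le Cr^{3/2+\delta},\qquad r\le2,\quad 0\le t<T .
\end{equation}

The constants in \eqref{chin} may grow with $n$, so we cannot just let $n\to\infty$. Instead we regularize the weight at a fixed radius and run the Moser-Alikakos iteration \cite{Al}. Fix $R\in(0,2]$ and take $\La=R^2+r^2$, $f=\chi/\La$. In this step the constants do not depend on $R$ or $n$. We have $\Delta_-\La=0$ and $\p_r\lambda\ge0$. In both cases (i) and (ii),
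\[
-\frac{u_r\p_r\La}{\La}\le\frac{2r(g+w)}{R^2+r^2}\le CR^{-2}\big(g+\tau^{-1/2}\big).
\]
So, by \eqref{fn}, the function $y=f^{n/2}$ satisfies
\[
\frac d{dt}\|y\|_2^2+3\eta\|\nabla y\|_2^2\le CnR^{-2}\int\big(g+\tau^{-1/2}\big)y^2dx .
\]

We have $\int gy^2dx\le C\|g\|_p\|y\|_2^{2-3/p}\|\nabla y\|_2^{3/p}$. Let $\sigma=(1-\frac3{2p})^{-1}\in[1,2)$ and $a(t)=\|g\|_p^\sigma+\tau^{-1/2}$. Since $2\sigma\le q$, the function $a^{3/2}$ is integrable on $(0,T)$. Using $nR^{-2}\ge1$ and Young's inequality twice, we find
\[
\frac d{dt}\|y\|_2^2+2\eta\|\nabla y\|_2^2\le Cn^2R^{-4}a\|y\|_2^2
\le\big(a^{3/2}+Cn^6R^{-12}\big)\|y\|_2^2 .
\]
Nash's inequality $\|y\|_2^2\le C\|y\|_1^{4/5}\|\nabla y\|_2^{6/5}$ then gives, for $n\ge8$,
\[
\frac d{dt}\|y\|_2^2\le a^{3/2}\|y\|_2^2+Cn^{15}R^{-30}\|y\|_1^2 .
\]

Set
\[
N_n=\max\Big\{\sup_{t<T}\|f\|_n,\ \|\Xi(\cdot,0)\|_2+\|\Xi(\cdot,0)\|_\infty\Big\}.
\]
As $|f|\le|\Xi|$, the last differential inequality implies $N_n\le(Cn^{15}R^{-30})^{1/n}N_{n/2}$. Fix an even $n_0\ge4$ so large that $\delta=\alpha-\frac32-\frac{30}{n_0}>0$, and iterate over $n=2n_0,4n_0,\dots$ This yields
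\[
\sup_{t<T}\|f\|_\infty\le CR^{-30/n_0}N_{n_0}.
\]
Since $r^\alpha/(R^2+r^2)\le R^{\alpha-2}$, the bound \eqref{chin} shows that $N_{n_0}\le CR^{\alpha-2}$. Evaluating $f$ at $r=R$, we obtain \eqref{chipt}.

\medskip
{\it Step 3.} We show that the toroidal components satisfy
\begin{equation}\label{torest}
\|u_\theta(t)\|_4^4+\int_0^t\!\!\int(F^4+\Pi^4)\,dx\,dt'\le C(T-t)^{-1/4}.
\end{equation}

Let $G=r^{-3/2}\Gamma=r^{1/2}F$. Its $L^4$ norm is a familiar quantity in the Navier-Stokes case, see e.g.\ \cite{LZ}. Equations \eqref{eqgam} and \eqref{eqpi} become
\begin{equation}\label{eqG}
\begin{aligned}
\p_tG+b\cdot\nabla G&=\nu\Delta G+\frac\nu r\p_rG-\Big(\frac{3\nu}{4r^2}+\frac{3u_r}{2r}\Big)G
+r^{-3/2}h\cdot\nabla(r^2\Pi),\\
\p_t\Pi+b\cdot\nabla\Pi&=\eta\Delta\Pi+\frac{2\eta}r\p_r\Pi+h\cdot\nabla(r^{-1/2}G).
\end{aligned}
\end{equation}
For a small $\e\in(0,1)$, to be chosen, define
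\begin{gather*}
H=G^4+\Pi^4+\e G^2\Pi^2,\qquad Z=(G^2+\Pi^2)^{1/2},\\
\mathcal D=Z^2\Big(|\nabla G|^2+|\nabla\Pi|^2+\frac{G^2}{r^2}\Big).
\end{gather*}
The mixed term in $H$ supplies the products $\Pi^2|\nabla G|^2$ and $G^2|\nabla\Pi|^2$, which are needed for the coupling. Polynomial functionals of this sort are common for reaction-diffusion systems with unequal diffusivities, cf.\ \cite{Ko}.

Let $r_0\in(0,1)$, also to be chosen. Take $\zeta=\vartheta^2$, where $\vartheta=\vartheta(r)\in[0,1]$ is smooth, equals $1$ for $r\le r_0$ and vanishes for $r\ge2r_0$. Put $Y=\int\zeta H\,dx$. We multiply the equations \eqref{eqG} by $\zeta H_G$ and $\zeta H_\Pi$, where the subscripts denote partial derivatives of the polynomial $H$, and integrate. Every term in which a derivative falls on the cutoff is bounded by
\[
C(r_0)\int_{r_0<r<2r_0}\big(|V|^4+|V|^5+|V|^3|\nabla V|\big)dx .
\]
By Lemma \ref{leoff} this is bounded uniformly in $t$. Such terms, which include the whole contribution of $b\cdot\nabla$, are written as $O(1)$.

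{\it Step 3.1.} The terms without $h$. For the first order terms we use the identity
\begin{multline*}
\nu H_G\p_rG+2\eta H_\Pi\p_r\Pi\\
=\p_r\big(\nu G^4+2\eta\Pi^4+\e\nu G^2\Pi^2\big)+2\e(2\eta-\nu)G^2\Pi\p_r\Pi .
\end{multline*}
After multiplication by $\zeta/r$ and integration, the exact derivative gives a nonpositive integral over the axis plus $O(1)$.

For the zero order term, note that $GH_G=4G^4+2\e G^2\Pi^2$ lies between $0$ and $4H$. Moreover there is $c_0>0$ such that
\[
\frac{3w}{2r}-\frac{3\nu}{4r^2}\le-\frac{c_0}{r^2}+\frac1{16\tau}.
\]
In case (i) this follows from $\frac{3\sqrt\nu}{8r\sqrt\tau}\le\frac{9\nu}{16r^2}+\frac1{16\tau}$, and in case (ii) from $M<\nu/2$. We arrive at
\begin{equation}\label{Y1}
Y'+\int\zeta(\mathcal P+\mathcal N)\,dx\le\frac Y{4\tau}+6\int\zeta\,\frac gr\,H\,dx+\mathcal C+O(1).
\end{equation}
Here $\mathcal C$ is the contribution of the terms containing $h$, and
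\begin{align*}
\mathcal P&=\nu(12G^2+2\e\Pi^2)|\nabla G|^2+\eta(12\Pi^2+2\e G^2)|\nabla\Pi|^2
+c_0\frac{4G^4+2\e G^2\Pi^2}{r^2},\\
\mathcal N&=4\e(\nu+\eta)G\Pi\,\nabla G\cdot\nabla\Pi-2\e(2\eta-\nu)\frac{G^2}r\,\Pi\p_r\Pi .
\end{align*}
Clearly $|\mathcal N|\le C\e\big(G^2|\nabla G|^2+\Pi^2|\nabla\Pi|^2+G^4/r^2\big)$. So we can fix $\e$, and then $c_1>0$, depending only on $\nu,\eta,c_0$, such that
\begin{equation}\label{coer}
\mathcal P+\mathcal N\ge3c_1\mathcal D .
\end{equation}
Lemma \ref{lehs}, applied to $\vartheta Z^2$, gives
\begin{equation}\label{gterm}
6\int\zeta\,\frac gr\,H\,dx\le c_1\int\zeta\mathcal D\,dx+C\|g\|_p^qY+O(1).
\end{equation}

{\it Step 3.2.} The coupling terms. The quantity $\mathcal C$ is the sum of the two integrals $\int\zeta f_1\,h\cdot\nabla f_2\,dx$ with
\[
(f_1,f_2)=(r^{-3/2}H_G,\ r^2\Pi)\qquad\text{and}\qquad(f_1,f_2)=(H_\Pi,\ r^{-1/2}G).
\]
Express $h$ through $\chi$ and integrate by parts in $(r,z)$. There is no contribution from the axis, where $\chi=O(r^2)$. We get
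\[
\int\zeta f_1\,h\cdot\nabla f_2\,dx=\int\zeta\,\frac\chi r\,\big(\p_zf_1\,\p_rf_2-\p_rf_1\,\p_zf_2\big)dx+O(1).
\]
By \eqref{chipt}, $|\chi|/r\le Cr^{1/2+\delta}$ on the support of $\zeta$. For the first pair, since $|H_G|\le CZ^2|G|$, we have
\[
|\nabla f_1|\le Cr^{-3/2}Z\sqrt{\mathcal D},\qquad |\nabla f_2|\le r^2|\nabla\Pi|+2r|\Pi| .
\]
For the second pair,
\[
|\nabla f_1|\le CZ\sqrt{\mathcal D},\qquad|\nabla f_2|\le r^{-1/2}\big(|\nabla G|+|G|/r\big).
\]
In both cases $r^{-1}|\chi||\nabla f_1||\nabla f_2|\le Cr^\delta(\mathcal D+Z^4)$ for $r\le2$, with $C$ independent of $r_0$. Choosing $r_0$ small, we obtain
\begin{equation}\label{coup}
|\mathcal C|\le c_1\int\zeta\mathcal D\,dx+CY+O(1).
\end{equation}

{\it Step 3.3.} Combining \eqref{Y1}--\eqref{coup}, we find
\[
Y'+c_1\int\zeta\mathcal D\,dx\le\Big(\frac1{4\tau}+C+C\|g\|_p^q\Big)Y+C .
\]
Gronwall's inequality gives $Y(t)\le C(T-t)^{-1/4}$. Inserting this on the right side and integrating, we also get $\int_0^t\int\zeta\mathcal D\,dx\,dt'\le C(T-t)^{-1/4}$. In the region $r\le r_0$,
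\[
u_\theta^4=r^2G^4\le H,\qquad\Pi^4\le H,\qquad F^4=G^4/r^2\le\mathcal D .
\]
In the region $r>r_0$ we use Lemma \ref{leoff}. This proves \eqref{torest}.

\medskip
{\it Step 4.} Conclusion.

By \eqref{chipt}, Lemma \ref{lepol} applies. Together with \eqref{torest} it gives $\|\nabla b\|_2^2\le C\tau^{-1/4}$. Therefore
\[
\|u\|_4^8\le C\|b\|_2^2\|\nabla b\|_2^6+C\|u_\theta\|_4^8\le C\tau^{-3/4},
\]
and so $u\in L^8(0,T;L^4)$. This is a case of the criterion \eqref{ps} of \cite{HX,Zy}, whose short proof we recall. In the $H^1$ energy identity for \eqref{mhd}, the terms with an undifferentiated $u$ or $B$ vanish or cancel. Each remaining cubic term contains a factor $\nabla u$, from which the derivative can be removed by integration by parts. Hence
\begin{align*}
\frac12\frac d{dt}\|\nabla V\|_2^2+\kappa\|\nabla^2V\|_2^2&\le C\|u\|_4\|\nabla V\|_4\|\nabla^2V\|_2\\
&\le\kappa\|\nabla^2V\|_2^2+C\|u\|_4^8\|\nabla V\|_2^2 .
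\end{align*}
Thus $\|V\|_{H^1}$ is bounded on $[0,T)$, and the solution continues past $T$.
\end{proof}

Lemma \ref{lepol} has a separate consequence for purely poloidal solutions. For them, a condition on the magnetic flux alone is enough, with nothing assumed on the velocity.

\begin{proposition}\label{prpol}
Let $(u,B)$ be an axially symmetric strong solution of \eqref{mhd} in $\R^3\times[0,T)$, $T<\infty$, with $u_\theta=B_\theta=0$. Suppose $|\chi|\le Cr^{3/2}$ for $0<r<r_1$ and $t_1<t<T$, for some $r_1>0$ and $t_1\in[0,T)$. Then the solution extends beyond $T$. In particular this holds if $B_z$ is bounded near the axis.
\end{proposition}

\begin{proof}
By the scaling $V\mapsto sV(sx,s^2t)$ and a shift in time, we may assume that the bound holds for $r\le2$ and $0\le t<T$. Since $F=\Pi=0$, Lemma \ref{lepol} shows that $u=b$ is bounded in $H^1$. So $u\in L^8(0,T;L^4)$, and we finish as in Step 4.
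\end{proof}

We close with the example mentioned in Section 1. Take $\eta=1$, $S=\sqrt{r^2+\tau}$, and let $u=u_re_r+u_ze_z$ be given by
\[
u_r=-\frac r{S^2}-\frac{r}{2\sqrt\tau\,(S+\sqrt\tau)},\qquad u_z=-\frac zr\,\p_r(ru_r).
\]
This field is smooth and divergence free for $t<T$. Each of the two terms in $u_r$ is at least $-1/(2\sqrt\tau)$, so that $u_r\ge-1/\sqrt{T-t}$. For $\chi=S-\sqrt\tau$ we have
\[
\p_r\chi=\frac rS,\qquad\Delta_-\chi=-\frac{r^2}{S^3},\qquad
\p_t\chi=\frac{r^2}{2\sqrt\tau\,S(S+\sqrt\tau)} .
\]
Hence $\chi$ solves \eqref{eqchi}, and the corresponding solution of the induction equation is
\[
B=\frac{e_z}{\sqrt{r^2+T-t}} .
\]
It blows up at the scaling invariant rate, and $\chi=r$ at time $T$. The example has infinite energy and ignores the momentum equation, so it is not a singular solution of \eqref{mhd}. It shows that a comparison argument for \eqref{eqchi} alone cannot treat an arbitrary constant in (i).

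\end{document}
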